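\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Riem}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\w}{\mathrm{w}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Semidefinite and generic Weyl scalars on shrinking Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Catino and Mastrolia proved that a compact Ricci soliton is Einstein when a Weyl scalar
vanishes and an associated quadratic form is definite. We show that any nonzero
semidefinite form suffices and, for decaying weights, that compactness can be removed
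with no curvature assumption. We classify, in every dimension $n\ge4$, the complete
shrinking solitons whose Bach tensor is orthogonal to the Ricci tensor. On noncompact
shrinking solitons of bounded curvature we obtain rigidity for every Weyl scalar outside
one explicit hyperplane.
\end{abstract}

\maketitle

\section{Introduction}

The Ricci soliton equation constrains only the trace of the curvature tensor. From
dimension four on, classification theorems therefore need information on the Weyl tensor
$W$, and one would like to know how little is enough.

By a \emph{shrinker} we mean a complete connected Riemannian manifold $(M^n,g)$ with a
function $f$ such that
\[
\Ric+\nabla^2f=\lambda g,\qquad \lambda>0 .
\]
Throughout, $n\ge4$. By Perelman's work \cite{Per}, every compact Ricci soliton which is
not Einstein is a shrinker. Two tensors drive the known classification results: the
Cotton tensor $C$ and the tensor $D$ of Cao and Chen. If $C\equiv0$, the shrinker is
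\emph{rigid}, that is, a finite quotient of the product of an Einstein manifold with a
Gaussian soliton \cite{FG,MS}. If $D\equiv0$, then $C\equiv0$ and the shrinker is
Einstein, or a finite quotient of $\RR^n$ or of $\Sigma^{n-1}\times\RR$ with $\Sigma$
Einstein \cite{CC}. In both cases a compact shrinker is Einstein.

Rigidity is known for Bach-flat shrinkers \cite{CC}, and under the scalar conditions
$\dv^4W=0$ \cite{CMM} and $\dv^3W(\nabla f)=0$ \cite{YZ}; see \cite{Sie} for Bach-like
tensors in dimension four. Catino and Mastrolia \cite{CM} put such conditions in a common
framework. A \emph{general Weyl scalar} $\w$ is a linear combination of the ten
contractions listed in Lemma \ref{lem:point}. It determines two quadratic forms in the
pair $(C,D)$,
\[
P=a_1|C|^2+a_2\,CD+a_3|D|^2,\qquad Q=b_1|C|^2+b_2\,CD+b_3|D|^2,
\]
where $CD=C_{ijk}D_{ijk}$, such that
$\int_M\w\,e^{-\omega f}=\int_M(P+\omega Q)e^{-\omega f}$ on compact shrinkers. The main
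result of \cite{CM} says that a compact shrinker with $\w\equiv0$ is Einstein if some
$P+\omega Q$ is definite, or is a nonzero multiple of $|C|^2$ or of $|D|^2$. A noncompact
version is indicated there for $\omega>0$ and bounded curvature. We first remove both
definiteness and the curvature bound.

\begin{theorem}\label{thm:A}
Let $\w$ be a general Weyl scalar such that $P+\omega Q$ is positive semidefinite and
nonzero for some $\omega\in\RR$. Let $(M^n,g,f)$ be a shrinker with $\w\le0$; if $M$ is
noncompact, assume $\omega>0$. Then $C\equiv0$, so $M$ is rigid, and Einstein if compact.
Moreover $D\equiv0$, unless $P+\omega Q$ is a multiple of $|C|^2$.
\end{theorem}

The next result concerns scalars for which no $P+\omega Q$ need have a sign.

\begin{theorem}\label{thm:B}
Let $\w$ be a general Weyl scalar with $Q=|D|^2$, $a_1=0$ and $a_2\ge-\frac1{n-2}$.
Every shrinker with $\w\equiv0$ has $D\equiv0$.
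\end{theorem}

This covers the contraction of the Bach tensor
$B_{ij}=\frac1{n-3}W_{ikjl,lk}+\frac1{n-2}W_{ikjl}R_{kl}$ with the Ricci tensor, which
\cite{CM} treats only for compact $M$ and $n=4$.

\begin{cor}\label{cor:Bach}
A shrinker of dimension $n\ge4$ with $B_{ij}R_{ij}\equiv0$ is Einstein, or a finite
quotient of $\RR^n$ or of $\Sigma^{n-1}\times\RR$ with $\Sigma$ Einstein. The same holds if
\[
\Big(c_1W_{ikjl,lk}+c_2W_{tikj,t}f_k+\tfrac1{n-2}W_{ikjl}R_{kl}\Big)R_{ij}\equiv0,
\qquad c_2\ge-\tfrac1{n-2},
\]
where $c_1\in\RR$ is arbitrary if $M$ is compact, and $c_1\le\frac1{n-3}$ otherwise.
\end{cor}

In \cite[Proposition 1.2]{CM} one needs $M$ compact, $c_1\ne\frac1{n-3}$ and
$c_2>-\frac1{n-2}$.

The program proposed in \cite{CM} asks for rigidity under a \emph{generic} condition.
The coefficients covered there, and by the theorems above, are not dense. For noncompact
shrinkers of bounded curvature we reach an open dense set, with no sign condition at all.

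\begin{theorem}\label{thm:C}
Let $\w$ be a general Weyl scalar with $a_3\ne0$; equivalently, the coefficient of
$W_{tijk}f_{ik}f_tf_j$ in $\w$ is nonzero. A noncompact shrinker with bounded curvature
and $\w\equiv0$ is a finite quotient of $\RR^n$ or of $\Sigma^{n-1}\times\RR$ with
$\Sigma$ Einstein.
\end{theorem}

We do not obtain a generic statement for compact shrinkers; Remark \ref{rem:limits}
describes what is false and what is left open.

The integral identities of Section \ref{sec:scalars} are those of \cite{CM}. In Section
\ref{sec:main} we add three ingredients.
\begin{itemize}
\item[1.] A shrinker with $C=\kappa D$ for a constant $\kappa\ne0$ has $D\equiv0$. The
reduction to a Riccati equation and the count of principal curvatures follow the
approach of Kim \cite{Kim} and F.~Li \cite{Li} to $\kappa=0$. The case $\kappa=1$ is the
subject of the preprint \cite{LY}, which we do not use.
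\item[2.] For Theorem \ref{thm:B} we determine the minimum set of $f$ and compare orders
of vanishing along it.
\item[3.] For Theorem \ref{thm:C} we derive a closed differential inequality for $D$,
prove exponential decay, and conclude by unique continuation from infinity. Carleman
estimates were used on the ends of shrinkers by Kotschwar and Wang \cite{KW}; the one we
need is proved below.
\end{itemize}
Section \ref{sec:special} contains the special cases.

\section{Preliminaries}

We use the conventions of \cite{CM}; in particular $R_{ik}=R_{ijkj}$, and indices after
a comma denote covariant derivatives. We put
\[
\rho=|\nabla f|,\qquad \nu=\nabla f/\rho,\qquad \Delta_f=\Delta-\nabla_{\nabla f},
\qquad \vartheta=\tfrac{n-3}{n-2},
\]
and $K$ denotes a constant that may change from line to line. After adding a constant to
$f$, a shrinker satisfies
\begin{gather}
R+\Delta f=n\lambda,\quad \nabla R=2\Ric(\nabla f),\quad R+\rho^2=2\lambda f,\quad
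R_{ij,k}-R_{ik,j}=-f_tR_{tijk},\label{eq:sol}\\
\Delta_f\nabla f=-\lambda\nabla f,\qquad
\Delta_fR_{ik}=2\lambda R_{ik}-2R_{ijkl}R_{jl}.\label{eq:lap}
\end{gather}
We also use the following facts. The metric and $f$ are real analytic \cite{Iv}, and
$R\ge0$ \cite{Ch}. If $M$ is noncompact and $d$ is the distance from a fixed point, then
$f=\frac\lambda2d^2+O(d)$ and the volume growth is at most Euclidean \cite{CZ}. Finally,
by Li and Wang \cite[Theorem 11.1]{LW}, every shrinker satisfies
\begin{equation}\label{eq:LW}
\int_M|\Rm|^2e^{-\omega f}<\infty\qquad\text{for all }\omega>0 .
\end{equation}

For a vector $v$ and a symmetric tensor $A$, let $\Pi(v,A)$ be the totally trace-free
part of $\frac1{n-2}(v_kA_{ij}-v_jA_{ik})$:
\[
\Pi(v,A)_{ijk}=\frac{v_kA_{ij}-v_jA_{ik}}{n-2}
+\frac{(Av-(\operatorname{tr}A)v)_k\,g_{ij}-(Av-(\operatorname{tr}A)v)_j\,g_{ik}}{(n-1)(n-2)} .
\]
Note that $\Pi(v,g)=\Pi(v,v\otimes v)=0$. In an orthonormal frame,
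\[
D=\Pi(\nabla f,\Ric),\qquad C=(n-2)\sum_l\Pi(e_l,\nabla_l\Ric),
\]
and one has the standard identities (see \cite{CC,CM})
\begin{equation}\label{eq:int}
C_{ijk}+f_tW_{tijk}=D_{ijk},\qquad W_{tijk,t}=-\vartheta C_{ijk},\qquad C_{ijk,i}=0 .
\end{equation}
Contracting the first with $f_i$, or taking its divergence in $i$, gives
\begin{equation}\label{eq:radial}
f_iC_{ijk}=f_iD_{ijk}=\frac{f_kR_j-f_jR_k}{2(n-1)},\qquad D_{ijk,i}=\vartheta f_iC_{ijk}.
\end{equation}
If $T_{ijk}$ is trace-free and skew in $j,k$, then
\begin{equation}\label{eq:contr}
T_{ijk}R_{ij}f_k=\tfrac{n-2}2\langle T,D\rangle,\qquad
T_{ijk}R_{ij,k}=\tfrac12\langle T,C\rangle .
\end{equation}

Let $E$ be the trace-free Ricci tensor. Where $\rho>0$ we write
\begin{equation}\label{eq:split}
\Ric=\alpha g+\beta\,\nu\otimes\nu+\tilde E,\qquad
\operatorname{tr}\tilde E=\tilde E(\nu,\nu)=0,\qquad \beta=\tfrac n{n-1}E(\nu,\nu).
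\end{equation}
Then $D=\rho\,\Pi(\nu,\tilde E)$ and
$\frac{(n-2)^2}2|D|^2=\rho^2\big(|\tilde E|^2-\frac n{n-1}|\tilde E\nu|^2\big)$. Since
$|\tilde E|^2\ge2|\tilde E\nu|^2$, the tensor $\tilde E$ is a linear function of $D/\rho$
with coefficients depending smoothly on $\nu$. In particular $|\tilde E|\le K|D|/\rho$.

\section{Weyl scalars on a Ricci soliton}\label{sec:scalars}

\subsection{Pointwise identities}
Define the vector fields
\[
(X_1)_i=-R_{itjk}C_{tjk},\quad (X_2)_k=\tfrac2{n-2}C_{ijk}R_{ij},\quad
(X_3)_k=\tfrac2{n-2}D_{ijk}R_{ij},\quad Y_k=C_{ijk}f_if_j .
\]
By \eqref{eq:sol} and \eqref{eq:contr}, their inner products with $\nabla f$ are
$|C|^2$, $CD$, $|D|^2$ and $0$. The next lemma is a rearrangement of \cite[Lemma 3.2]{CM}.
(In $\w_{0,4}$ we find the opposite sign for the term $|C|^2$; this does not affect the
six scalars that enter the main result of \cite{CM}.)

\begin{lemma}\label{lem:point}
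On a shrinker the ten Weyl scalars are given by
\begin{align*}
\w_{0,1}&:=W_{tijk}f_{tj}f_{ik}=\tfrac12|C|^2+\tfrac{n-4}2CD+\tfrac{n-2}2\dv(X_3-X_2),\\
\w_{0,2}&:=W_{tijk}f_{ik}f_tf_j=\tfrac{n-2}2(|D|^2-CD),\\
\w_{0,3}&:=W_{tijk}f_{ikj}f_t=\tfrac12(CD-|C|^2),\\
\w_{0,4}&:=W_{tijk}f_{ikjt}=\tfrac\vartheta2|C|^2+\tfrac12\dv(X_2-X_1),\\
\w_{1,1}&:=W_{tijk,t}f_{ik}f_j=-\tfrac{n-3}2CD,\\
\w_{1,2}&:=W_{tijk,t}f_{ikj}=-\tfrac\vartheta2|C|^2,\\
\w_{2,1}&:=W_{tijk,tk}f_{ij}=-\tfrac\vartheta2|C|^2+\tfrac{n-3}2\dv X_2,\\
\w_{2,2}&:=W_{tijk,tk}f_if_j=\tfrac{n-3}2CD-\vartheta\dv Y,\\
\w_{3,1}&:=W_{tijk,tkj}f_i=\tfrac\vartheta2|C|^2,\\
\w_{4,1}&:=W_{tijk,tkji}=\tfrac\vartheta2\dv X_1 .
\end{align*}
\end{lemma}

\begin{proof}
The formulas for $\w_{0,2},\w_{0,3},\w_{1,1},\w_{1,2}$ follow from \eqref{eq:int} and
\eqref{eq:contr}. So do those for $\w_{2,1}$ and $\w_{2,2}$, after expanding $\dv X_2$ and
$\dv Y$. Next,
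\[
\tfrac{n-2}2\dv(X_3-X_2)=(f_tW_{tijk}R_{ij})_{,k}
=\w_{0,1}-\tfrac{n-3}2CD+\tfrac12\langle D-C,C\rangle .
\]
For $\w_{0,4}=\frac12W_{tijk}C_{ijk,t}$ we use $W_{tijk}C_{ijk}=(X_2-X_1)_t$. Finally,
the Ricci identity gives $C_{ijk,kj}=\frac12R_{itjk}C_{tjk}$, that is,
$W_{tijk,tkj}=\frac\vartheta2(X_1)_i$. This yields the last two formulas.
\end{proof}

Thus every general Weyl scalar has the form
\begin{equation}\label{eq:normal}
\w=P+\dv(b_0Y+b_1X_1+b_2X_2+b_3X_3).
\end{equation}
This defines $P$ and $Q$, and the seven coefficients can take arbitrary values. Only
$\w_{0,2}$ contributes to $a_3$.

\subsection{Integral identities}
If $\psi(f)$ has compact support, \eqref{eq:normal} gives
\begin{equation}\label{eq:psi}
\int_M\w\,\psi(f)=\int_M\big(\psi(f)P-\psi'(f)Q\big).
\end{equation}
For a function $\phi$, write $[\phi](t)=\int_{\{f=t\}}\phi/\rho$ at regular values $t$. The
divergence theorem and the coarea formula give $[\dv X]=[\langle X,\nabla f\rangle]'$. Hence
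\begin{equation}\label{eq:level}
[\w]=[P]+[Q]' .
\end{equation}
This also holds for each smooth family of connected components of the level sets.

\section{Main results}\label{sec:main}

\subsection{Semidefinite forms}
A semidefinite form which is not definite only yields a linear relation between $C$ and
$D$. To prove Theorem \ref{thm:A} we therefore need the following.

\begin{proposition}\label{prop:kappa}
If a shrinker satisfies $C=\kappa D$ for a constant $\kappa\ne0$, then $D\equiv0$.
\end{proposition}

\begin{proof}
Suppose that $D(o)\ne0$ at some point $o$. Put $N=n-1$ and $c=\kappa/(N-1)\ne0$.

\emph{Step 1: reduction to ordinary differential equations.}
Since $C_{ijk,i}=0$, \eqref{eq:radial} gives $df\wedge dR=0$. By \eqref{eq:sol}, near $o$
the functions $R,\rho,\Delta f$ depend only on $f$. So $g=ds^2+g_s$ and $f=f(s)$, with
$s(o)=0$ and $q:=f'>0$. Let $h$ be the shape operator of the level sets and
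$H=\operatorname{tr}h$. Then $\Ric(\nu)=(\lambda-q')\nu$, and $\Ric=\lambda-qh$ on the
level sets. The equation $C=\kappa D$ reads
\[
-f_tR_{tijk}=c(f_kR_{ij}-f_jR_{ik})+\phi(s)(f_kg_{ij}-f_jg_{ik})
\]
for some function $\phi$. Its tangential part says that $h$ is a Codazzi tensor on each
level set. Its radial part, inserted in the Riccati equation, gives a function $m(s)$ with
\begin{equation}\label{eq:ric}
h'=-h^2+cqh+m .
\end{equation}
Taking traces and using \eqref{eq:sol},
\begin{equation}\label{eq:odes}
\begin{gathered}
H'=-|h|^2+q'-\lambda,\qquad Nm=q'-\lambda-cqH,\\
\Delta f=q'+qH,\qquad (\Delta f)'=2q(q'-\lambda).
\end{gathered}
\end{equation}
In particular $H$ depends only on $s$. By \eqref{eq:ric} and induction, so does every
$\operatorname{tr}h^k$. Hence the principal curvatures $h_i$ depend only on $s$. They are
not all equal, because $D(o)\neq0$.

Let $u,v$ solve
\begin{equation}\label{eq:jac}
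J''=cqJ'+mJ,
\end{equation}
with $u(0)=v'(0)=1$ and $u'(0)=v(0)=0$. Their Wronskian is $\Lambda=e^{c(f-f(0))}$. With
$J_i=u+h_i(0)v$ we have
\begin{equation}\label{eq:wr}
h_i=J_i'/J_i,\qquad h_i-h_j=(h_i(0)-h_j(0))\,\Lambda/(J_iJ_j).
\end{equation}
Moreover $g_s=g_0(L\cdot,L\cdot)$, where $L=u+v\,h(0)$ is a Codazzi tensor of $g_0$. So
the Levi-Civita connection of $g_s$ is $L^{-1}\nabla^{g_0}L$. If $S_{ij}$ are the sectional
curvatures of $g_0$ in an eigenbasis of $h$ at $o$, those of $g_s$ are therefore
$S_{ij}/(J_iJ_j)$. The Gauss equation gives, along the normal geodesic through $o$,
\begin{equation}\label{eq:gauss}
\sum_{j\ne i}\frac{S_{ij}}{J_iJ_j}=F(h_i),\qquad
F(x):=-x^2+\big(H-(1-c)q\big)x+m+\lambda .
\end{equation}

\emph{Step 2: there are only two distinct principal curvatures.}
Suppose that $h_1,h_2,h_3$ are distinct. Let $\xi=v/u$, so that $\xi'=\Lambda/u^2$. Let
$\FF$ be the field of meromorphic germs at $s=0$ which are algebraic over
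$\mathbb C(\xi)$. We have $J_i/u\in\FF$. By \eqref{eq:gauss} and \eqref{eq:wr},
$u^2F(h_i)\in\FF$ and $u^2(h_i-h_j)/\Lambda\in\FF$. The second divided difference of $F$ is
\[
\sum_{i=1}^3\frac{F(h_i)}{\prod_{j\le3,\,j\ne i}(h_i-h_j)}=-1,
\]
and it follows that $u/\Lambda\in\FF$. Hence the derivation
$\partial=\Lambda\frac d{ds}=\frac{\Lambda^2}{u^2}\frac d{d\xi}$ preserves $\FF$. Also
$\Lambda^2F(h_i)\in\FF$ and
\[
k_i:=\Lambda(h_i-cq)=\partial\log(J_i/\Lambda)\in\FF .
\]
Put $r=\Lambda q$. Then $\Lambda^2q'=\partial r-cr^2$, and \eqref{eq:ric} gives
$\Lambda^2(m-cq')=\partial k_i+k_i^2\in\FF$. Eliminating $\lambda$ by \eqref{eq:odes},
\[
F(h_i)=h_i(H-h_i)-(1-c)qh_i-cqH+q'-(N-1)m .
\]
Multiplying by $\Lambda^2$ and discarding terms in $\FF$, we find
\[
(\kappa-1)rk_i-cr^2+(1-\kappa)(\partial r-cr^2)\in\FF\qquad\text{for every }i .
\]
If $\kappa\ne1$, subtracting two of these relations gives $r\in\FF$. If $\kappa=1$, then
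$r^2\in\FF$, so again $r\in\FF$. Consequently
$\lambda\Lambda^2=\Lambda^2(q'-cqH-Nm)\in\FF$. Thus $\Lambda,q,q',H\in\FF$, and
\[
2\lambda f=n\lambda-q'-qH+q^2\in\FF .
\]
So $f$ and $e^{cf}$ both lie in a field of transcendence degree one over $\mathbb C$.
This is impossible, since $f$ is not constant and $c\ne0$.

\emph{Step 3: two constraints.}
Let $h_1,h_2$ be the two principal curvatures, with multiplicities $n_1+n_2=N$, and put
$\sigma=h_1+h_2$, $p=h_1h_2$, $\delta=h_1-h_2$. By \eqref{eq:ric},
\[
\sigma'=-\sigma^2+2p+cq\sigma+2m,\qquad p'=-p\sigma+2cqp+m\sigma,\qquad
\delta'=(cq-\sigma)\delta .
\]
A Codazzi tensor with two constant eigenvalues is parallel, so the mixed curvatures
$S_{ij}$ vanish. By \eqref{eq:gauss}, $J_i^2F(h_i)$ is constant, that is,
$F(h_i)'+2h_iF(h_i)=0$. Up to a term independent of $i$, the left side equals
\[
\big(H-(1+c)q\big)h_i^2+\big(\lambda-|h|^2+c\Delta f-c(1-c)q^2\big)h_i .
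\]
Subtract the two equations, divide by $\delta$, and use $H\sigma-|h|^2=Np$. This gives
\begin{equation}\label{eq:c1}
Np-(1+c)q\sigma+\lambda+c\Delta f-c(1-c)q^2=0,
\end{equation}
or equivalently, by \eqref{eq:odes},
\begin{equation}\label{eq:c1b}
N(p-m)+(1+c)(q'-q\sigma)-c(1-c)q^2=0 .
\end{equation}
Apply $\frac d{ds}+\sigma$ to \eqref{eq:c1} and divide by $2q$:
\begin{equation}\label{eq:c2}
(\kappa-1)p-(1+c)m-cq\sigma+c^2q'-c\lambda=0 .
\end{equation}
Set $\eta=c(N-2)-2$ and $\Theta=\frac\eta2\sigma-c(1-c)q$. Twice \eqref{eq:c2} minus $c$
times \eqref{eq:c1b} is
\begin{equation}\label{eq:theta}
\Theta'+(\sigma-cq)\Theta=2c\lambda .
\end{equation}

\emph{Step 4: focal points exist.}
Extend the normal geodesic through $o$ to all of $\RR$. Along it $f$, $q=f'$ and
$Nm=(1+c)q'-\lambda-c\Delta f$ are analytic. So $J_1,J_2$ extend as solutions of
\eqref{eq:jac}, and all the scalar identities above persist as identities of meromorphic
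functions on $\RR$. The zeros of $J_1,J_2$ are simple and distinct. At each of them $q=0$,
because $qH$ is analytic.

We claim that $J_1J_2$ has a zero on every half-line. By the symmetry $s\mapsto-s$, it
suffices to suppose that there is none on $[s_0,\infty)$. Let $I(s)=\int_{s_0}^s|h|^2$.
From $q^2\le2\lambda f$ we get $q\le\lambda s+K$, and \eqref{eq:odes} gives
\[
H=q-\lambda s-I+\text{const}\le K-I .
\]
Since $I'\ge H^2/N$, the function $I$ must be bounded, or it would blow up in finite time.
Thus $|h|\in L^2(s_0,\infty)$ and $q=\lambda s+H+O(1)$. It follows that
$f=\frac\lambda2s^2+O(s)$ and $\log|J_i|=O(\sqrt s)$. As $\delta\in L^2$, \eqref{eq:wr}
forces $c<0$. Integrating \eqref{eq:theta} now gives
$\Theta=-\frac13c^2(1-c)\lambda^2s^3+O(s^2)$. This contradicts $|\Theta|\le K(s+|h|)$ and
proves the claim.

\emph{Step 5: conclusion.}
Let $s_-<s_+$ be consecutive zeros of $J_1J_2$, labelled so that $J_1(s_-)=0$. By
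\eqref{eq:wr}, $\delta>0$ on $(s_-,s_+)$, and hence $J_2(s_+)=0$. By \eqref{eq:theta},
$(\Theta/\delta)'=2c\lambda/\delta$, while $\Theta/\delta\to\pm\eta/2$ as $s\to s_\mp$.
Therefore $c\eta<0$, which means
\[
0<c<\tfrac2{N-2}.
\]
From \eqref{eq:odes} we have $q''+Hq'=(|h|^2+q'-\lambda)q$. If $q$ vanishes to order
$k\ge1$ at a point, the leading terms give $k(k-1)=0$ at a regular point and
$(k-1)(k+n_i)=0$ at a zero of $J_i$. So all zeros of $q$ are simple. Since $q(s_\pm)=0$,
the derivative $q'$ takes both signs on the set of zeros of $q$ in $[s_-,s_+]$.

At an interior zero of $q$ we have $Np=-\lambda-cq'$ and $Nm=q'-\lambda$. At a zero of
$J_i$ we have $q\sigma=q'$, hence $p=m$ by \eqref{eq:c1b}, and $Nm=(1-cn_i)q'-\lambda$.
In both cases \eqref{eq:c2} becomes
\[
b\,q'=2\lambda(\kappa-1),
\]
with $b=c^2-1$ in the first case and $b=b(n_i):=\eta(1-cn_i)-Nc(1-c)$ in the second.

If $N\ge4$, then $c<1$. Moreover $b(k)$ increases with $k$, and
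$b(N-1)=-\frac12\eta^2-\frac12N(N-4)c^2<0$. So $b$ is always negative, and $q'$ cannot
take both signs.

If $N=3$, then $\kappa=2c$, $b(1)=2(c^2-1)$ and $b(2)=c^2+2c-2$. The case $\kappa=1$ is
excluded, because then $b(1)\ne0$ and $q'$ would vanish at an endpoint. So $b$ takes both
signs, which forces $\sqrt3-1<c<1$. At the endpoint with $n_i=2$ we get
\[
0\le R=4\lambda-3q'=\frac{2\lambda(2c^2-2c-1)}{c^2+2c-2}<0 .
\]
This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
If $M$ is compact, \eqref{eq:psi} with $\psi=e^{-\omega f}$ gives
\[
\int_M(P+\omega Q)e^{-\omega f}\le0 .
\]
If $M$ is noncompact, then $|C|^2+|D|^2\le Kf|\Rm|^2$, which is integrable against
$e^{-\omega f}$ by \eqref{eq:LW}. Taking $\psi=\zeta(f/T)e^{-\omega f}$, with $\zeta$ a
cutoff function, and letting $T\to\infty$ gives the same inequality. Thus $P+\omega Q$
vanishes on $M$. If the form is definite, $C\equiv D\equiv0$. Otherwise it is a positive
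multiple of $|D|^2$ or of $|C-\kappa D|^2$ for some $\kappa$. So either $D\equiv0$, by
Proposition \ref{prop:kappa} when $\kappa\ne0$, or $\kappa=0$ and $C\equiv0$. As recalled
in the Introduction, $D\equiv0$ implies $C\equiv0$.
\end{proof}

\subsection{Scalars of Bach type}
Let $\w\equiv0$ be as in Theorem \ref{thm:B}, so that
\begin{equation}\label{eq:bachtype}
\dv(X_3+b_0Y)+a_2\,CD+a_3|D|^2=0 .
\end{equation}
We may assume that $f$ is not constant. Let $Z$ be the minimum set of $f$; it is compact
and nonempty.

\begin{lemma}\label{lem:min}
Each component of $Z$ is either a point at which $\nabla^2f=ag$, or a closed analytic
hypersurface along which $\nabla^2f$ has eigenvalues $a,0,\dots,0$. Here $a>0$ is a
constant.
\end{lemma}

\begin{proof}
We have $\Delta_ff=n\lambda-2\lambda f$. So $\Delta f$ is constant on $Z$. This constant
is positive: otherwise $\Delta_ff\le0$ on $M$, and $f$ would be constant by the strong
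maximum principle.

Let $\ell_1\ge\dots\ge\ell_n$ be the eigenvalues of $\nabla^2f$. Let $\bar\ell_k$ be the
mean of the $\ell_i$ with $i\ne k$, and put $T_k=\sum_{i\ne k}(\ell_i-\bar\ell_k)^2$. From
the definition of $D$,
\[
\tfrac{(n-2)^2}2X_3=|E|^2\nabla f-\tfrac n{n-1}E^2(\nabla f),\qquad\text{so}\qquad
\tfrac{(n-2)^2}2\dv X_3=\sum_k\ell_kT_k+O(\rho).
\]
The other terms of \eqref{eq:bachtype} are $O(\rho)$. Hence, near $Z$,
\begin{equation}\label{eq:T}
\sum_k\ell_kT_k=O(\rho).
\end{equation}
At $o\in Z$ all $\ell_k$ are nonnegative, so $T_k=0$ whenever $\ell_k>0$. If two
eigenvalues are positive, all of them are equal, and $o$ is isolated in $Z$.

Otherwise $\nabla^2f(o)$ has rank one. Near $o$, let $e_1$ be an analytic unit eigenvector
field for $\ell_1$. Since $d(e_1f)=\ell_1e_1^\flat+O(\rho)$, the set $\Gamma=\{e_1f=0\}$ is
an analytic hypersurface. It contains $Z$ near $o$, and its unit normal is $e_1+O(\rho)$.
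Let $\phi=(f-\min f)|_\Gamma\ge0$. On $\Gamma$ near $o$ we have $\rho\le2|\nabla\phi|$,
and the intrinsic Hessian of $\phi$ has eigenvalues $\ell_k+O(\rho)$, $k\ge2$. Now
$T_1\le\sum_{k\ge2}\ell_k^2$, while $T_2,\dots,T_n$ tend to a common positive limit at
$o$. So \eqref{eq:T} gives, as we approach $o$,
\[
|\Delta\phi|\le o(1)|\nabla^2\phi|+K|\nabla\phi| .
\]
If $\phi\not\equiv0$, its lowest Taylor term at $o$ is then a nonzero homogeneous
polynomial of positive degree which is harmonic and nonnegative. This is impossible.
Hence $Z=\Gamma$ near $o$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Fix a component $Z_0$ of $Z$. Put $\epsilon=0$ if it is a point and $\epsilon=1$ if it is
a hypersurface. Let $t=f-\min f$. On the level sets close to $Z_0$ define
\[
x(t)=[\,|C|^2],\qquad y(t)=[CD],\qquad z(t)=[\,|D|^2],\qquad\text{so that}\quad y^2\le xz .
\]
By Lemma \ref{lem:min}, $\sqrt t$ is an analytic radial coordinate in polar or Fermi
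coordinates around $Z_0$. Hence $x,y,z$ have convergent expansions in powers of $\sqrt t$.
Also $\rho^2=2at(1+o(1))$, and the function $\beta$ in \eqref{eq:split} tends to
$-\epsilon a$ as $t\to0$. Since $|C|+|D|\le K\rho$, we have $x+z\le K\sqrt t$.

Suppose that $D\not\equiv0$. By analyticity $z\sim z_0t^\gamma$ with $z_0,\gamma>0$. By
\eqref{eq:level}, $z'+a_2y+a_3z=0$. Therefore $a_2\ne0$ and
\begin{equation}\label{eq:orders}
y\sim-\frac{\gamma z_0}{a_2}\,t^{\gamma-1},\qquad
x\ge\frac{y^2}z\sim\frac{\gamma^2z_0}{a_2^2}\,t^{\gamma-2}.
\end{equation}
In particular $\gamma\ge\frac52$ and $z=O(t^2x)$, while $y$ and $z'$ are $o(x)$.

We compute $[\w_{0,1}]$ in two ways. By Lemma \ref{lem:point} and \eqref{eq:level},
\[
2[\w_{0,1}]=x+(n-4)y+(n-2)(z'-y')=x-(n-2)y'+o(x).
\]
On the other hand, \eqref{eq:split} and the formula for $\w_{0,2}$ give
\[
\w_{0,1}=W_{tijk}\tilde E_{tj}\tilde E_{ik}+\frac{(n-2)\beta}{\rho^2}\big(CD-|D|^2\big).
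\]
Since $|\tilde E|\le K|D|/\rho$, this yields
\[
2[\w_{0,1}]=-\epsilon(n-2)\frac yt+o\Big(\frac{\sqrt{xz}}t\Big)+O\Big(\frac zt\Big)
=-\epsilon(n-2)\frac yt+o(x).
\]
Comparing the two expressions,
\[
x\sim(n-2)\Big(y'-\epsilon\frac yt\Big)
\sim-\frac{(n-2)\gamma(\gamma-1-\epsilon)z_0}{a_2}\,t^{\gamma-2}.
\]
As $\gamma-1-\epsilon>0$, we must have $a_2<0$. Then \eqref{eq:orders} gives
$(n-2)|a_2|\ge\gamma/(\gamma-1-\epsilon)>1$, contrary to the hypothesis.
\end{proof}

\subsection{Generic scalars on noncompact shrinkers}
In this subsection $M$ is noncompact with bounded curvature, and we rescale so that
$\lambda=\frac12$. By Shi's estimates \cite{Shi}, applied to the associated Ricci flow,
all derivatives of the curvature are bounded. We have $\rho^2=f-R$, and the trace of
\eqref{eq:lap} shows that
\begin{equation}\label{eq:dR}
\langle\nabla f,\nabla R\rangle=\Delta R-R+2|\Ric|^2
\end{equation}
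is bounded. Theorem \ref{thm:C} will follow from three lemmas. Only the second involves a
Weyl scalar.

\begin{lemma}\label{lem:closed}
Outside a compact set,
\[
|C|\le K\,\frac{|D|+|\nabla D|}\rho,\qquad
|\Delta_fD|\le K\Big(|D|+\frac{|\nabla D|}\rho\Big).
\]
\end{lemma}

\begin{proof}
Put $\mathcal E=(|D|+|\nabla D|)/\rho$. The functions $\alpha,\beta$ in \eqref{eq:split}
are bounded, and so are $\nabla\rho$ and $\rho\nabla\nu$. Hence
$|\tilde E|+|\nabla\tilde E|\le K\mathcal E$ and
\[
\nabla\nu=\rho^{-1}(\lambda-\alpha)(g-\nu\otimes\nu)+O(\mathcal E).
\]
Insert \eqref{eq:split} in $C=(n-2)\sum_l\Pi(e_l,\nabla_l\Ric)$. The leading part of
$\nabla\nu$ produces a multiple of $g_{ik}\nu_j-g_{ij}\nu_k$, whose trace-free part is
zero. With $\nabla^\top$ the gradient along the level sets, we are left with
\[
C=(n-2)\,\Pi(\nabla^\top\beta,\nu\otimes\nu)+O(\mathcal E).
\]
So $C(\nu,\nu,\cdot)=\frac{n-2}{n-1}\nabla^\top\beta+O(\mathcal E)$. By \eqref{eq:radial},
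$C(\nu,\cdot,\cdot)=O(|\nabla D|/\rho)$. Thus $\nabla^\top\beta=O(\mathcal E)$, and the
first inequality follows.

By \eqref{eq:lap}, with $A_{ik}=R_{ijkl}R_{jl}$,
\[
\Delta_fD=\lambda D-2\rho\,\Pi(\nu,A)+2\sum_l\Pi(\nabla_l\nabla f,\nabla_l\Ric).
\]
Modulo multiples of $g$ and $\nu\otimes\nu$, we have
$A_{ik}=\beta W_{ijkl}\nu_j\nu_l+O(|\tilde E|)$. By \eqref{eq:int}, the second term is
therefore $O(|C|+|D|)$. The sum in the third term equals
\[
\tfrac{\lambda-\alpha}{n-2}\,C-\beta\,\Pi(\nu,\nabla_\nu\Ric)+O(|\tilde E|).
\]
Finally,
\[
\rho\,\Pi(\nu,\nabla_\nu\Ric)=\nabla_\nu D-\Pi(\nabla_\nu\nabla f,\Ric)
=\nabla_\nu D+O(|D|/\rho).
\]
Together with the first inequality, this proves the second.
\end{proof}

\begin{lemma}\label{lem:decay}
If $\w\equiv0$ and $a_3\ne0$, then for some $\eps>0$
\begin{equation}\label{eq:decay}
\int_M\Big(|D|^2+\frac{|\nabla D|^2}{1+f}\Big)e^{\eps f}<\infty .
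\end{equation}
\end{lemma}

\begin{proof}
For $0<\eps\le1$ and $T>0$ let $\psi=\cosh(\eps T)/\cosh(\eps(f-T))$. Then
$|\psi'|\le\eps\psi$, $|\psi''|\le\eps^2\psi$ and $\psi\le e^{\eps f}$, and
$\psi\to e^{\eps f}$ as $T\to\infty$. For fixed $T$ the weight decays exponentially, while
the volume and all the tensors involved grow polynomially. So we may integrate by parts.
Below, $K$ is independent of $\eps$ and $T$.

By \eqref{eq:psi},
$|a_3|\int\psi|D|^2\le K\int\psi(|C|^2+|C||D|+\eps|D|^2)$. For small $\eps$ this gives
\begin{equation}\label{eq:DC}
\int_M\psi|D|^2\le K\int_M\psi|C|^2 .
\end{equation}
Let $\phi=\psi/(1+f)$. Then
\[
\int_M\phi|\nabla D|^2=\frac12\int_M\big((\phi''+\phi')\rho^2+(\phi'+\phi)\Delta f\big)|D|^2
-\int_M\phi\langle D,\Delta_fD\rangle .
\]
The coefficient of $|D|^2$ in the first integral is at most $K(\eps+\frac1{1+f})\psi$.
Using both parts of Lemma \ref{lem:closed}, we obtain
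\[
\int_M\psi|C|^2+\int_M\phi|\nabla D|^2\le K\int_M\Big(\eps+\frac1{1+f}\Big)\psi|D|^2+K .
\]
Fix $\eps$ small. By \eqref{eq:DC}, the integral on the right can be absorbed, except for
its part over a fixed compact set. Letting $T\to\infty$ gives \eqref{eq:decay}.
\end{proof}

\begin{lemma}\label{lem:uc}
If \eqref{eq:decay} holds for some $\eps>0$, then $D\equiv0$.
\end{lemma}

\begin{proof}
\emph{Step 1: $\nabla^2f\ge-o(1)g$ at infinity.}
Outside a compact set, $\tilde E$ and $\nabla^\top R$ have bounded derivatives and are
bounded by $K|D|$; for $\nabla^\top R$ see \eqref{eq:radial}. By the Bishop--Gromov
inequality, a ball of fixed radius at distance $d$ from a base point has volume at least
$K^{-1}e^{-Kd}$. Since $f$ grows quadratically, \eqref{eq:decay} implies that $\tilde E$
and $\nabla^\top R$ tend to zero at infinity. By \eqref{eq:dR}, so does
$\langle\nabla R,\nu\rangle=2\rho\Ric(\nu,\nu)$. Hence $\nabla R\to0$, and
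$\nabla^2R\to0$ by interpolation. It follows that
\[
\Ric=\frac R{n-1}(g-\nu\otimes\nu)+o(1),\qquad
\langle\nabla f,\nabla R\rangle=R\Big(\frac{2R}{n-1}-1\Big)+o(1).
\]
If $\limsup R>\frac{n-1}2$, then $R$ would increase without bound along some flow line of
$\nabla f$. So $\limsup R\le\frac{n-1}2$, which proves the claim.

\emph{Step 2: a Carleman estimate.}
For $\tau\ge1$ define
\[
\chi=\tau f^{3/4},\qquad k=\chi'(f),\qquad \varphi=\chi+\tfrac12f,\qquad
\varphi'=k+\tfrac12,\qquad V=(k^2+k)\rho^2 .
\]
For a tensor field $v$ we have
$e^\chi\Delta_f(e^{-\chi}v)=\mathcal Sv+\mathcal Av+\frac12(\Delta f)v$, where
\[
\mathcal Sv=\Delta v+Vv,\qquad \mathcal Av=-2\nabla_{\nabla\varphi}v-(\Delta\varphi)v .
\]
Let $v$ have compact support in $\{f>t_0\}$. Here $o(1)$ refers to $t_0\to\infty$, and
all estimates are uniform in $\tau\ge1$. Integration by parts gives
\[
2\int\langle\mathcal Sv,\mathcal Av\rangle
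=\int4\nabla^2\varphi(\nabla v,\nabla v)
+\big(2\langle\nabla\varphi,\nabla V\rangle-\Delta^2\varphi\big)|v|^2
+O(\varphi'|v||\nabla v|).
\]
The last term comes from commuting $\nabla$ with $\nabla_{\nabla\varphi}$; it has the
stated size because $f_tR_{tijk}$ is bounded, by \eqref{eq:sol}.

We have $\chi''=-k/(4f)$ and $\langle\nabla f,\nabla\rho^2\rangle=\rho^2+O(1)$. Therefore
$\varphi'=o(V)$, the functions $\Delta\varphi$, $\Delta^2\varphi$, $\Delta\varphi'$ are
$O(\varphi')$, and
\[
\langle\nabla f,\nabla V\rangle=-\frac{(2k+1)k}{4f}\rho^4+(k^2+k)(\rho^2+O(1))
\ge\big(\tfrac12-o(1)\big)V .
\]
By Step 1 and the inequality $2\varphi'|\nabla_{\nabla f}v|\le|\mathcal Av|+K\varphi'|v|$,
\[
4\nabla^2\varphi(\nabla v,\nabla v)
=4\varphi'\nabla^2f(\nabla v,\nabla v)-\frac kf|\nabla_{\nabla f}v|^2
\ge-o(1)\big(\varphi'|\nabla v|^2+|\mathcal Av|^2+\varphi'|v|^2\big).
\]
Collecting terms,
\[
\int|\mathcal Sv+\mathcal Av|^2\ge\int|\mathcal Sv|^2+(1-o(1))\varphi'V|v|^2
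-o(1)\varphi'|\nabla v|^2 .
\]
Moreover, for large $t_0$,
\[
\int\varphi'|\nabla v|^2
=\int\varphi'V|v|^2-\varphi'\langle v,\mathcal Sv\rangle+\tfrac12(\Delta\varphi')|v|^2
\le\int2\varphi'V|v|^2+|\mathcal Sv|^2 .
\]
The last two inequalities give, for large $t_0$ and all $\tau\ge1$,
\begin{equation}\label{eq:carleman}
\int\varphi'\big(V|v|^2+|\nabla v|^2\big)\le6\int|\mathcal Sv+\mathcal Av|^2 .
\end{equation}

\emph{Step 3.}
Let $\zeta(f)$ vanish for $f\le t_0+\frac12$ and equal $1$ for $f\ge t_0+1$. Since
$\chi=o(f)$, \eqref{eq:decay} and Lemma \ref{lem:closed} allow us to apply
\eqref{eq:carleman} to $v=e^\chi\zeta D$, by cutting off at infinity. On $\{f\ge t_0+1\}$,
Lemma \ref{lem:closed} gives
\[
|\mathcal Sv+\mathcal Av|\le K\big(\varphi'|v|+|\nabla v|/\rho\big).
\]
For $t_0$ large and fixed, the square of this term is absorbed by the left side of
\eqref{eq:carleman}. Hence
\[
\int_{\{f\ge t_0+2\}}e^{2\tau f^{3/4}}|D|^2\le K'e^{2\tau(t_0+1)^{3/4}},
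\]
with $K'$ independent of $\tau$. Letting $\tau\to\infty$ gives $D=0$ on $\{f\ge t_0+2\}$.
By analyticity $D\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Lemmas \ref{lem:decay} and \ref{lem:uc} give $D\equiv0$, and the classification of
\cite{CC} applies.
\end{proof}

\section{Special cases}\label{sec:special}

\subsection*{1. The Bach tensor and its modifications}
We prove Corollary \ref{cor:Bach}. The scalar in its statement is
\[
\w=c_1\w_{2,1}-c_2\w_{1,1}+\tfrac1{n-2}\w_{0,1},
\]
and $B_{ij}R_{ij}$ is the case $c_1=\frac1{n-3}$, $c_2=0$. Put $\theta=1-(n-3)c_1$ and
$\mu=\frac{n-4}{n-2}+(n-3)c_2$. The hypothesis on $c_2$ is equivalent to
$\mu\ge-\frac1{n-2}$. By Lemma \ref{lem:point},
\[
2P=\tfrac\theta{n-2}|C|^2+\mu\,CD,\qquad 2Q=|D|^2-\theta\,CD .
\]
If $\theta=0$, Theorem \ref{thm:B} applies to $2\w$. If $\theta\ne0$, take
$\omega=(\mu+\frac2{n-2})/\theta$, which has the sign of $\theta$. Then
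\[
2\theta(P+\omega Q)=\tfrac1{n-2}|\theta C-D|^2+\big(\mu+\tfrac1{n-2}\big)|D|^2 ,
\]
and Theorem \ref{thm:A} applies to $2\theta\w$. In both cases $D\equiv0$. \qed

\subsection*{2. Noncompact shrinkers}
The set $\Omega_+$ of \cite{CM} consists of the scalars whose form $Q$ is definite. For
these, $P+\omega Q$ is definite when $\omega$ is large. By Theorem \ref{thm:A}, their
vanishing gives $D\equiv0$ on every shrinker, without the curvature bound assumed in
\cite[Remark 5.1]{CM}.

The scalar $\w_{0,2}$ has $Q=0$ and $P$ indefinite, so no weight gives it a sign. By
Theorem \ref{thm:C}, the single equation $W_{tijk}R_{ik}f_tf_j=0$ nevertheless forces
$D\equiv0$ on a noncompact shrinker of bounded curvature.

\begin{rem}\label{rem:limits}
It is false that every nontrivial Weyl scalar forces a compact shrinker to be Einstein.
Indeed $\w_{1,1}+\w_{2,2}=-\vartheta\dv Y$, and by \eqref{eq:radial} $Y=0$ whenever
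$df\wedge dR=0$. This holds on the Koiso--Cao soliton \cite{Ko,Cao}, which has
cohomogeneity one and is not Einstein. Likewise, the hypothesis $a_3\ne0$ cannot simply be
dropped from Theorem \ref{thm:C}. The cylinders $\mathbb S^k\times\RR^{n-k}$,
$2\le k\le n-2$, have $C\equiv0$ and $D\not\equiv0$, and every scalar with $a_3=b_3=0$
vanishes on them.

The natural remaining question is whether a compact shrinker with $\w\equiv0$ is Einstein
whenever $(P,Q)\ne(0,0)$. Theorem \ref{thm:A} answers it when some $P+\omega Q$ is
nonzero and semidefinite, and Theorem \ref{thm:B} answers it for the scalars of Bach
type. We have neither a proof nor a counterexample in the other cases, of which
$CD\equiv0$ is the simplest.
\end{rem}

\end{document}
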